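# Maximal Lowering of the Kinetic Energy in Interacting Quantum Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions can lower the thermal kinetic energy of a quantum gas, by a few percent in simulations of the electron gas. We determine how large the effect can be for bosons. In a deeply degenerate Bose gas without voids, no position-dependent interaction can bring the kinetic energy below $\kappa\approx0.634$ times its ideal value, and repulsive pair potentials come arbitrarily close to this bound. If voids may open, a soft-core repulsion can remove all but an arbitrarily small fraction of the kinetic energy, at any density and temperature. For fermions a fixed fraction always survives. All three results are proved in the thermodynamic limit.

## I. Introduction

The lowering of the kinetic energy by interactions is usually regarded as a small correction. The variational principle forbids it in the ground state, and equipartition forbids it in classical mechanics. Militzer and Pollock [1] showed that it occurs in between. They derived it to first order in the coupling for both statistics, and their simulations gave reductions of about 2% in the electron gas and 0.7% in hydrogen. Green function [2] and Monte Carlo [3,4] studies have since mapped the effect in the electron gas, and the kinetic energy of dilute Bose gases has been evaluated in Bogoliubov theory [5]. These works treat given interactions. To our knowledge, the largest lowering that an interaction can produce has not been determined.

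Consider $N$ identical particles in a periodic cube of volume $\Omega=L^3$, in the canonical ensemble at density $n=N/\Omega$. In units $\hbar=2m=k_BT=1$,
$$H=\hat K+U,\qquad \hat K=-\sum_j\Delta_j .$$
Here $U$ is any symmetric function of the positions that is bounded below. Hard cores and many-body forces are allowed. Let $K=\langle\hat K\rangle$, and let $K_0$ be its value for $U=0$. The limit $L\to\infty$ at fixed $n$ is always taken first. We write $\int_k=\int d^3k/(2\pi)^3$.

For condensed spinless bosons $K_0/\Omega$ tends to
$$\tau_0=\int_k\frac{k^2}{e^{k^2}-1},$$
independently of $n$. This suggests two ways to lower $K$: stiffen the thermally excited modes, or shrink the volume that the gas occupies.

Stiffening has a price in zero-point motion. A Bogoliubov mode of free energy level $\varepsilon$ and frequency $\omega$ carries the kinetic energy
$$\mathcal K(\varepsilon,\omega)=\frac{\omega^2+\varepsilon^2}{4\omega}\coth\frac\omega2-\frac\varepsilon2=\frac{(\omega-\varepsilon)^2+e^{-\omega}(\omega+\varepsilon)^2}{4\omega(1-e^{-\omega})}.\tag{1}$$
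This equals the ideal value at $\omega=\varepsilon$, and its $\omega$ derivative is negative for $\omega\le\varepsilon$. The minimum therefore lies at some $\omega>\varepsilon$. Define
$$\mathcal K_*(\varepsilon)=\inf_{\omega>0}\mathcal K(\varepsilon,\omega),\qquad \tau_*=\int_k\mathcal K_*(k^2),\qquad \kappa=\frac{\tau_*}{\tau_0}.\tag{2}$$
The function $\mathcal K_*$ is continuous, $\mathcal K_*(0)=1/2$, and $0<\kappa<1$. At $k=0.5,1,\dots,3$ one finds $\mathcal K_*(k^2)\approx0.4492$, $0.3199$, $0.1695$, $0.0589$, $0.0113$, $0.0011$. The trapezoidal rule then gives $\kappa\approx0.634$. This hand evaluation is not used in the proofs.

Let $\Phi_M$ be the expected fraction of points $y$ for which the unit cube centered at $y$ holds at least $M$ particles. The limit $n\to\infty$ is the limit $T/T_c\to0$. We call the gas *void free* in this limit if $\Phi_M\to1$ for every $M$.

**Result A.** *For every $\eta>0$ there is an $M$ such that, for all $U$, all $N$ and all $L\ge M$,*
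$$K/\Omega\ \ge\ \tau_*\Phi_M-\eta .\tag{3}$$
*Conversely, for every $\eta>0$ there is a positive, radially decreasing $v$ such that bosons with pair potential $v/n$ are void free and*
$$\limsup_{n\to\infty}\ \limsup_{L\to\infty}\ K/\Omega\ \le\ \tau_*+\eta .\tag{4}$$
*Thus $\kappa$ is the exact infimum of $K/K_0$ for a void-free Bose gas as $T/T_c\to0$.*

**Result B.** *Let $v\ge0$ be even, with $v(0)>0$ and a Fourier transform $\hat v$ that is somewhere negative. Suppose that $v$ is analytic in a strip $|\mathrm{Im}\,z|<c$ of $\mathbb C^3$, where $|v(z)|\le C(1+|\mathrm{Re}\,z|)^{-4}$. Then, at every density, bosons with pair potential $V(x)=a\,v(x/R)/(nR^3)$ satisfy*
$$\lim_{a\to\infty}\ \limsup_{R\to\infty}\ \limsup_{L\to\infty}\ K/K_0=0 .\tag{5}$$

Examples are $e^{-r^4}$ and the potential $1/(1+r^6)$ of Rydberg-dressed atoms [6]. In both cases $\int_kk^2\hat v=-\Delta v(0)=0$, so $\hat v$ changes sign.

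**Result C.** *For fermions, $\liminf_{L\to\infty}K/K_0\ge c$ for all interactions and densities. The constant $c>0$ depends only on the number of spin states.*

Upper bounds on $K$ will come from the free energy $F(\lambda)$ of $\lambda\hat K+U$. Using the Gibbs state at $\lambda=1$ as a trial state gives
$$(1-\lambda)K\le F(1)-F(\lambda),\qquad\lambda>0.\tag{6}$$

## II. Bound for Arbitrary Interactions

For an operator $A$ write $\|A\|^2=\langle A^\dagger A\rangle$. Let $f$ be a smooth, real, symmetric function of the positions. The commutator $[H,f]=[\hat K,f]=-\Delta f-2\nabla f\cdot\nabla$ does not contain $U$. With Gibbs weights $w_i$ and $\omega_{ji}=E_j-E_i$,
$$\|[\hat K,f]-\varepsilon f\|^2=\sum_{ij}w_i|f_{ji}|^2(\omega_{ji}-\varepsilon)^2,\qquad \langle|\nabla f|^2\rangle=\sum_{ij}w_i|f_{ji}|^2\omega_{ji}.$$
These identities use only the quadratic form of $H$, so they also hold with hard cores. Pair the terms $(i,j)$ and $(j,i)$ using $w_j=w_ie^{-\omega_{ji}}$, as is usual in sum rule inequalities [7]. By Eq. (1),
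$$\|[\hat K,f]-\varepsilon f\|^2\ \ge\ 4\mathcal K_*(\varepsilon)\langle|\nabla f|^2\rangle .\tag{7}$$

For a function $g$ and a vector field $G$ put
$$\rho(g)=\sum_jg(x_j),\qquad D_G=\sum_jG(x_j)\cdot\nabla_j .$$
If $-\Delta g=\varepsilon g$ and $f=\rho(g)$, the operator on the left of Eq. (7) is $-2D_{\nabla g}$, a longitudinal current. To prove Eq. (3) we localize these currents, normalize them by the local density, and add them up.

### Local modes

Fix $0<\eta<1$. There are a cube $Q$ of side $\ell\ge1$, finitely many numbers $\varepsilon_a>0$, and smooth real $g_a$, $G_a$ supported in $Q$, with these properties:

1. $\int g_a=0$ and $(-\Delta-\varepsilon_a)g_a=\operatorname{div}G_a$.
2. The matrices $\int\nabla g_a\cdot\nabla g_b$ and $\int G_a\cdot G_b$ have norms at most $1+\eta$ and $\eta^2$, respectively.
3. $\sum_a\mathcal K_*(\varepsilon_a)\int|\nabla g_a|^2\ge(\tau_*-\eta)\ell^3$ and $\sum_a\int(\operatorname{div}G_a)^2\le\eta^2\ell^3$.

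To construct them, take a smooth $0\le h\le1$ supported in the unit cube, with $\int h^2$ close to 1. For $k\in(2\pi/\ell)\mathbb Z^3$ in a fixed, sufficiently wide shell $k_1\le|k|\le k_2$ with $k_1>0$, set $\varepsilon_k=k^2$ and
$$u_k=\ell^{-3/2}h(x/\ell)e^{ik\cdot x},\qquad g_k=\frac{k\cdot\nabla u_k}{i|k|^3},\qquad G_k=\frac{k\,(-\Delta-k^2)u_k}{i|k|^3}.$$
Every term of $\nabla g_k-iku_k/|k|$, $G_k$ and $\operatorname{div}G_k$ contains a derivative of $h(x/\ell)$. By Parseval's identity on $Q$, their Gram matrices are $O(\ell^{-2})$ in norm, while that of the fields $ku_k/|k|$ is at most 1. Properties 1–3 follow for large $\ell$, after taking real unitary combinations of $k$ and $-k$.

### Weights

Let $\chi\propto e^{-\sqrt{1+x^2}}$ have integral 1. Call a function or field *admissible* if it and each of its derivatives are $O(\chi)$. All such functions are periodized in the box, with $L\ge\ell$. For $M\ge1$ define
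$$W=\rho(\chi)+M,\qquad K_\chi=\sum_j\|\chi(x_j)^{1/2}\nabla_j\|^2,\qquad B=1+K_\chi .$$
Define $K_Q$ like $K_\chi$, with the indicator of $Q$ in place of $\chi$. In this section $C$ may depend on $\eta$, but not on $U,N,L,M$ or the parameter $\delta$ below. In particular $K_Q\le CB$.

For a smooth real function $t$ of the positions, let $X=\|t\rho(\operatorname{div}G)\|$. Integrating one factor $\rho(\operatorname{div}G)$ by parts gives
$$X^2\le-\langle t^2\rho(G\cdot\nabla\operatorname{div}G)\rangle+2X\big(\|(D_Gt)\|+\|tD_G\|\big),$$
and hence
$$X^2\le-2\langle t^2\rho(G\cdot\nabla\operatorname{div}G)\rangle+8\|(D_Gt)\|^2+8\|tD_G\|^2.\tag{8}$$
Take $t=W^{-1/2}$ and $G$ admissible. The Schwarz inequality bounds the last term by $CK_\chi$, and the other two are at most $C$. Thus
$$\|W^{-1/2}\rho(\operatorname{div}G)\|^2\le CB.\tag{9}$$

Let $\{\varphi_b\}$ be the finite list consisting of the $g_a$ and of the functions $\psi-\chi\int\psi$, where $\psi$ runs over
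$$\nabla g_a\cdot\nabla g_{a'},\qquad G_a\cdot G_{a'},\qquad G_a\cdot\nabla\operatorname{div}G_a .\tag{10}$$
Each $\varphi_b$ is the divergence of an admissible field. This is standard for compactly supported functions of integral zero. The remaining case is $\chi-\chi_0$, with $\chi_0$ smooth, radial, compactly supported and of integral 1, and there Gauss's law supplies the field. Put
$$\xi_b=\frac{\rho(\varphi_b)}{\sqrt W},\qquad r^2=\sum_b\xi_b^2,\qquad r'^2=\frac{\rho(\Delta\chi)^2+\sum_b\rho(\Delta\varphi_b)^2}{W}.$$
Then $r\le C\sqrt W$ pointwise, and Eq. (9) gives $\langle r^2+r'^2\rangle\le CB$.

### Cutoff

Large density fluctuations are suppressed by a slowly decaying factor. For $0<\delta\le1/2$ set
$$\theta=(1+r^2)^{-\delta},\qquad t=\theta W^{-1/2},\qquad f_a=t\rho(g_a),\qquad\sigma=\delta+M^{-\delta}.$$
Write $|\nabla f|_\chi^2=\sum_j|\nabla_jf|^2/\chi(x_j)$. For admissible $\varphi$ we have $|\nabla\rho(\varphi)|_\chi\le C\sqrt W$. Differentiation then gives $|\nabla\xi_b|_\chi\le C$ and $|\Delta\xi_b|\le C(1+r')$. Therefore
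$$|\nabla\ln t|_\chi\le Cd,\qquad|\Delta\ln t|\le Cd\,(1+r'),\qquad d=W^{-1/2}+\frac{\delta}{1+r}.$$
The bound $r\le C\sqrt W$ implies $\theta(1+r)d\le C\sigma$. It follows that, pointwise,
$$\big(\sqrt W+|\rho(g_a)|\big)|\nabla t|_\chi\le C\sigma,\qquad|\rho(g_a)\Delta t|\le C\sigma(1+r').\tag{11}$$
For each $\psi$ in (10) it also follows that
$$\Big|t^2\rho(\psi)-\theta^2\frac{\rho(\chi)}W\int\psi\Big|\le\frac{\theta^2r}{\sqrt W}\le C\sigma .\tag{12}$$

### Summation

The product rule gives
$$[\hat K,f_a]-\varepsilon_af_a=-2tD_{\nabla g_a}+t\rho(\operatorname{div}G_a)+\mathcal R_a,$$
$$\mathcal R_a=-\rho(g_a)(\Delta t+2\nabla t\cdot\nabla)-2\nabla\rho(g_a)\cdot\nabla t .$$
By Eq. (11), $\|\mathcal R_a\|^2\le C\sigma^2B$.

At fixed positions, the vectors $(\nabla g_a(x_j))_{j=1}^N$ have Gram matrix $\rho(\nabla g_a\cdot\nabla g_{a'})$. They involve only particles in $Q$. Bessel's inequality, Eq. (12) and property 2 therefore give
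$$\sum_a\|tD_{\nabla g_a}\|^2\le(1+\eta+C\sigma)K_Q .$$
In the same way $\sum_a\|tD_{G_a}\|^2\le(\eta^2+C\sigma)K_Q$. Equations (8), (11), (12) and property 3 then yield
$$\sum_a\|t\rho(\operatorname{div}G_a)\|^2\le8\eta^2(\ell^3+K_Q)+C\sigma B .$$
We combine these estimates using $\|A+A'\|^2\le(1+\eta)\|A\|^2+(1+\eta^{-1})\|A'\|^2$. With an absolute constant $C_0$,
$$\sum_a\|[\hat K,f_a]-\varepsilon_af_a\|^2\le4K_Q+C_0\eta(\ell^3+K_Q)+C\sigma B.\tag{13}$$
For the other side of Eq. (7), use Eqs. (11), (12) and $\theta^2\ge1-2\delta r^2$:
$$\langle|\nabla f_a|^2\rangle\ge\Big\langle\frac{\rho(\chi)}W\Big\rangle\int|\nabla g_a|^2-C\sigma B.\tag{14}$$

Insert Eqs. (13) and (14) into Eq. (7), and average over translations of the whole construction. With $\tau=K/\Omega$, the averages of $K_Q$ and $K_\chi$ are $\ell^3\tau$ and $\tau$. Hence
$$\tau_*\,\overline{\langle\rho(\chi)/W\rangle}\le\tau+\big[(C_0+1)\eta+C\sigma\big](1+\tau).$$
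We may assume $\tau\le\tau_*$. Choose $\delta$, and then $M$, so that $C\sigma\le\eta$. The ratio $\rho(\chi)/W$ exceeds $1-\eta$ whenever the central unit cube holds more than a constant times $M/\eta$ particles. After renaming $\eta$ and $M$, this proves Eq. (3).

## III. Weak Coupling Limit

Let $v$ be real and even, with
$$\hat v(q)\ge c(1+|q|)^{-10},\qquad|\partial^j\hat v(q)|\le C(1+|q|)^{-10-|j|}\quad(|j|\le2).\tag{15}$$
We show that bosons with pair potential $v/n$ obey
$$K/\Omega\to\int_k\mathcal K\big(k^2,\sqrt{k^4+2k^2\hat v}\big)\tag{16}$$
as $L\to\infty$ and then $n\to\infty$. Bogoliubov theory has been justified for confined mean-field systems [8], for high-density ground states [9] and for the dilute free energy [10]. Here we need high density, nonzero temperature and infinite volume together, so we give a proof.

Dropping a constant, the interaction is
$$U=\frac1{2N}\sum_{q\ne0}\hat v(q)\big(|\rho_q|^2-N\big),\qquad\rho_q=\sum_je^{iq\cdot x_j}.$$
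Let $F(\lambda,s)$ be the free energy of $\lambda\hat K+sU$ for $0\le s\le1$. Put $\varepsilon=\lambda k^2$, $\omega^2=\varepsilon^2+2s\varepsilon\hat v$ and
$$f_B(\lambda,s)=\int_k\Big[\tfrac12(\omega-\varepsilon-s\hat v)+\ln(1-e^{-\omega})\Big].$$
Constants may now depend on $v,\lambda,s$, but not on $n$ or $L$ unless indicated. We use the following consequence of Eq. (1):
$$\mathcal K(\varepsilon,\omega)\le\frac{\omega-\varepsilon}4+\frac{\varepsilon}{e^\varepsilon-1},\qquad0\le\omega-\varepsilon\le\min\big(\hat v,\sqrt{2\varepsilon\hat v}\big).\tag{17}$$

### Upper bound on the free energy

We use the usual quasi-free trial state [11]. The mode $k=0$ is in a coherent state with mean occupation $N_0$. The other modes are in the Bogoliubov thermal state, with
$$\gamma_k=\langle a_k^\dagger a_k\rangle=\frac{\mathcal K(\varepsilon,\omega)}\varepsilon,\qquad\alpha_k=\langle a_ka_{-k}\rangle=-\frac{s\hat v}{2\omega}\coth\frac\omega2 .$$
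Both functions are integrable and are $O(k^{-2})$ at small $k$. Choose $N_0$ so that the mean particle number is $N-\Omega^{5/6}$. With the pair potential held fixed on Fock space, Wick's theorem gives
$$\langle U\rangle=\frac{N_0}N\sum_{k\ne0}\hat v(\gamma_k+\alpha_k)+\frac1{2N}\sum_{p\ne p'}\hat v(p-p')(\gamma_p\gamma_{p'}+\alpha_p\alpha_{p'}),$$
where $p,p'\ne0$. The trial free energy is therefore $\Omega[f_B+O(1/n)+o(1)]$.

To return to fixed $N$, decompose the state by particle number $N'$. The entropy of the distribution of $N'$ is $O(\ln\Omega)$, so the mean of the canonical free energies $F_{N'}$ obeys the same upper bound. The variance of $N'$ is $O(\Omega^{4/3})$. Hence $N-2\Omega^{5/6}\le N'\le N$ with probability tending to one. The other sectors contribute at least $-o(\Omega)$, because $F_{N'}\ge-C(\Omega+N')$.

In the path integral for $Z_{N'+1}$, keep only permutations that fix the last particle. The pair potential has mean zero, so Jensen's inequality in the starting point of its path gives
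$$Z_{N'+1}\ge Z_{N'}\,\frac{\Omega\,(4\pi\lambda)^{-3/2}}{N'+1}.$$
Thus $F_N\le F_{N'}+C_n\Omega^{5/6}$ in the typical sectors, and
$$\limsup_{L\to\infty}F(\lambda,s)/\Omega\le f_B(\lambda,s)+C/n.\tag{18}$$

### Lower bound on the free energy

Summing freely over the nonzero modes gives $F(\lambda,0)/\Omega\ge f_B(\lambda,0)-o(1)$. In the true Gibbs state with $s>0$, let $S(q)=\langle|\rho_q|^2\rangle/N$. The variational principle gives $F(\lambda,s)\ge\lambda K/2+F(\lambda/2,0)+s\langle U\rangle$. Together with Eq. (18), this implies
$$K+\sum_{q\ne0}\hat v(q)S(q)\le C\Omega.\tag{19}$$

We next use the third-moment sum rule of Puff, in the manner of Mihara and Puff [12]. Let $A=[H,\rho_k]$ and $b(q)=\hat v(q)(k\cdot q)^2$. The first frequency moment of $\rho_k$ is $m_1=N\varepsilon$. The third, $m_3=\frac12\langle[A^\dagger,[H,A]]\rangle$, is
$$m_3=\lambda^3\sum_j\langle k^6+12k^2(k\cdot p_j)^2\rangle+\frac{s\lambda^2}N\sum_q\big[b(q+k)+b(q-k)-2b(q)\big]\langle|\rho_q|^2\rangle .$$
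The term $q=0$ equals $2Ns\varepsilon^2\hat v(k)$. By Eq. (15) the bracket is bounded by $C_k\hat v(q)$. Equation (19) now gives
$$m_3/m_1\le\bar\omega^2\equiv\omega^2+C_k/n,$$
with $C_k$ locally bounded for $k\ne0$.

By detailed balance, $NS(k)/m_1$ is the average of
$$\frac{\coth(\nu/2)}\nu=\sum_{j\in\mathbb Z}\frac2{\nu^2+4\pi^2j^2}$$
over a probability distribution of frequencies $\nu>0$ with second moment $m_3/m_1$, plus a nonnegative elastic term. This function is convex and decreasing in $\nu^2$. Jensen's inequality gives
$$S(k)\ge(\varepsilon/\bar\omega)\coth(\bar\omega/2).$$

The derivatives to be compared are
$$\partial_sF=\tfrac12\sum_{k\ne0}\hat v\,[S(k)-1],\qquad\partial_sf_B=\tfrac12\int_k\hat v\,\Big[\frac\varepsilon\omega\coth\frac\omega2-1\Big].$$
Integrate over $s$ and apply Fatou's lemma, using $S\ge0$. The resulting lower bound matches Eq. (18), so $F(\lambda,1)/\Omega\to f_B(\lambda,1)$. Equation (6), with $\lambda\to1$ from both sides, gives $K/\Omega\to\partial_\lambda f_B(1,1)$. This is Eq. (16).

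The gas is void free. Indeed, let $0\le u\le1$ be smooth, nonzero and supported in a unit cube. Then $\rho(u)$ has mean $n\int u$, and its variance is at most $Cn$ by Eq. (19). Chebyshev's inequality gives $\Phi_M\to1$.

### Choice of potential

The infimum in Eq. (2) lies at $\omega>\varepsilon$, which corresponds to $\hat v>0$. We can therefore bring the right side of Eq. (16) arbitrarily close to $\tau_*$ with a nonnegative, radial, compactly supported step function in place of $\hat v$. Convolve this function with a narrow nonnegative radial kernel whose transform is smooth and compactly supported. This produces a smooth, compactly supported $v_1$ with $\hat v_1\ge0$. By Eq. (17), $v_1$ is still nearly optimal.

Let $J$ have Fourier transform $(1+q^2)^{-5}$. It is a positive mixture of Gaussians, so it decreases radially and $J'(r)\le-cr$ for $r\le1$. Set
$$v(x)=v_1(x)+A_0\Lambda^2J(x/\Lambda).$$
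Since $v_1'(r)\le Cr$, a fixed large $A_0$ makes $v$ decreasing and positive for all large $\Lambda$. This $v$ satisfies Eq. (15).

The transform $w_\Lambda$ of the added term tends to zero for every $k\neq0$, and $\int_k\sqrt{k^2w_\Lambda}=O(\Lambda^{-3/2})$. It raises $\omega$ by at most $\sqrt{2k^2w_\Lambda}$. By Eq. (17) and dominated convergence, its effect on Eq. (16) vanishes as $\Lambda\to\infty$. This proves Eq. (4) and completes Result A.

## IV. Cluster Formation

Soft potentials with a partly negative transform are known to favor clusters [13]. For Result B we must show that the clusters occupy a vanishing fraction of space. We do not need to know their arrangement.

### Classical energy

For a random measure $\mu$ on $\mathbb R^3$ with translation-invariant law, let
$$E(\mu)=\mathbb E\int_{[0,1]^3}(v*\mu)\,d\mu .$$
Let $E_*$ be the infimum at mean density 1. At mean density $i$ we then have $E\ge E_*i^2$. Since $v\geq0$ and $v(0)>0$, the energy controls the second moment of $\mu$ on bounded sets, and $E_*>0$. The randomly translated density $1+\cos q\cdot x$ has energy $\hat v(0)+\hat v(q)/2$. Hence $E_*<\hat v(0)$.

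*Every minimizer is almost surely singular with respect to Lebesgue measure.* The proof uses analyticity, an idea also used for energy minimizers on spheres [14]. By strict convexity of $i^2$, almost every ergodic component of a minimizer is a minimizer of density 1. We may therefore take $\mu$ ergodic.

The potential $\phi=v*\mu$ is almost surely real analytic, by the bound on $v$ in the strip. Add the density $s(E_*-\phi)_+$ to $\mu$ and expand $E\ge E_*i^2$ to first order in $s>0$. This gives
$$\mathbb E\big[(\phi(0)-E_*)(E_*-\phi(0))_+\big]\ge0,$$
so $\phi\ge E_*$ everywhere. Since $E(\mu)=E_*$, it follows that $\phi=E_*$ at $\mu$-almost every point.

If $\mu$ had an absolutely continuous part, $\phi-E_*$ would vanish on a set of positive volume, and hence everywhere. By ergodicity this would hold almost surely. Then $E_*=\mathbb E\phi(0)=\hat v(0)$, a contradiction.

We need a version for near minimizers. For a cube $Q_s$ of side $s$ let
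$$m_s(\mu)=\mathbb E\min\big(\mu(Q_s)/s^3,1\big).$$
For every $\eta>0$ there are $s,c>0$ such that, at mean density 1,
$$E(\mu)\le E_*+c\quad\Longrightarrow\quad m_s(\mu)\le\eta.\tag{20}$$
Otherwise there would be $\mu_j$ with $E(\mu_j)\to E_*$ and $m_{2^{-j}}(\mu_j)>\eta$. A subsequence converges in law. Its limit $\mu$ has density 1 by the second-moment bound, and is a minimizer by Fatou's lemma. Concavity gives $m_{s/2}\le m_s$, so $m_{2^{-i}}(\mu)\ge\eta$ for every $i$. But $m_s\to0$ for a singular measure, by Lebesgue's differentiation theorem.

### Quantum free energy

To a configuration $X$ associate $\mu_X=(nR^3)^{-1}\sum_j\delta_{x_j/R}$, extended periodically and translated at random. Its mean density is 1. Up to a constant, the interaction of Result B is
$$U=\tfrac12aN\,[E(\mu_X)-E_*]\ge0 .$$
By Eq. (6), $K\le2[F(1)-F(1/2)]$. We bound the two terms separately.

The value $E_*$ can be approached by smooth periodic densities. To see this, take $E(\mu)\le E_*+\delta$. Then $\mathbb E\iint_{Q_\ell^2}v\,d\mu\,d\mu\le(E_*+\delta)\ell^3$, while $\mathbb E\,\mu(Q_\ell)^2\ge\ell^6$. Some normalized sample is therefore a probability measure on $Q_\ell$ with self-energy at most $(E_*+\delta)\ell^{-3}$.

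Smooth this measure so that its square root has finite kinetic energy. Repeat it with period close to $(1+\delta)\ell$, chosen to divide $L/R$, and normalize to density 1. The interaction between copies is $O(\delta^{-4}\ell^{-1})$ per volume, which vanishes as $\ell\to\infty$.

Now put all bosons in the orbital given by the square root of this density, dilated by $R$. The kinetic energy per particle is $O(R^{-2})$, and the diagonal terms in $E(\mu_X)$ are $O(R^{-3})$. Thus, for every $a$,
$$\limsup_{R\to\infty}\ \limsup_{L\to\infty}F(1)/\Omega\le0.\tag{21}$$

For $F(1/2)$ we use cells with Neumann walls, as in the theory of long-range forces [15]. Take $s,c$ from Eq. (20), and cells of side $b$ with $sR/4\le b\le sR/2$. Then
$$e^{-F(1/2)}\le\sum_{\{\nu_i\}}e^{-\inf U}\prod_iZ_b(\nu_i).$$
Here $\nu_i$ are the cell occupations, the infimum is over configurations with these occupations, and $Z_b$ is the ideal Neumann partition function for $\hat K/2$. The number of terms is $\exp[O(\Omega b^{-3}\ln b)]$.

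For $b\ge1$, summing freely over the excited modes gives $\ln Z_b(\nu)\le Cb^3$. Comparison with the grand partition function at fugacity $z\le1/2$ gives $\ln Z_b(\nu)\le\nu\ln(1/z)+Czb^3$. Together these imply, at fixed $n$,
$$\ln Z_b(\nu)\le b^3\big[Cz+C_z\min(\nu/nb^3,1)\big].$$

Suppose that some configuration with the given occupations has $E(\mu_X)\le E_*+c$. A cell lies inside the cube of side $sR$ centered at any of its points. By Eq. (20), the cell average of $\min(\nu_i/nb^3,1)$ is therefore at most $64\eta$. For all other occupations $U\ge acN/2$. Consequently
$$\limsup_{R\to\infty}\ \limsup_{L\to\infty}\frac{-F(1/2)}\Omega\le\max\Big(Cz+64C_z\eta,\ C-\frac{anc}2\Big).$$
Choose $z$ small, then $\eta$ small, and then $a$ large. The right side becomes arbitrarily small. With Eq. (21), this proves Result B.

## V. Fermions

The exclusion principle prevents this collapse. Let there be $q$ spin states. If a cube of side $b$ contains $\nu$ particles, its local kinetic energy is at least $\pi^2b^{-2}\langle(\nu-q)_+\rangle$ [16].

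Suppose that $K\le\pi^2N/2b^2$. Integrating the local bound over translations shows that the cube $y+[b,2b]^3$ is occupied on a set of $y$ of expected volume at least $b^3N/2q$.

With $\chi$ as in Sec. II and $L\gg b$, let
$$\mathcal N_y=\sum_j\chi\Big(\frac{x_j-y}b\Big),\qquad f_y=\sqrt{1+\mathcal N_y}.$$
Since $\int\mathcal N_y\,dy=b^3N$, the set where $\mathcal N_y>4q$ has volume at most $b^3N/4q$. On the rest of the occupied set $|\nabla f_y|^2\ge c_q/b^2$. Hence
$$\int dy\,\langle|\nabla f_y|^2\rangle\ge c_q'\,bN .$$

On the other hand $|\Delta f_y|^2\le Cb^{-4}\mathcal N_y$. The Schwarz inequality bounds $\|\nabla f_y\cdot\nabla\|^2$ by $Cb^{-2}$ times the kinetic energy weighted with $\chi((x-y)/b)$. Equation (7) at $\varepsilon=0$ therefore gives
$$2c_q'\,bN\le\int dy\,\|[\hat K,f_y]\|^2\le C(bK+N/b).$$
Fix $b$ large, depending only on $q$. Whether or not our supposition holds, it follows that $K\ge cN$.

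The kinetic energy is also at least the ideal ground-state energy $E_0$. The ideal Fermi gas satisfies $K_0\le C(E_0+N)$ in the thermodynamic limit, since this ratio is continuous in $n$ and has finite limits as $n\to0$ and $n\to\infty$. This proves Result C.

## VI. Conclusions

For bosons, the lowering found in Ref. [1] need not be a small correction. In a void-free gas far below $T_c$, interactions can remove about 37% of the kinetic energy and no more. A repulsive pair potential approaches this limit, and neither hard cores nor many-body forces can pass it. The optimal $n\hat V(k)$ is of order $k_BT$ and varies on the scale of the thermal wave number.

Equation (3) shows that any further lowering in this regime requires voids. Soft-core repulsion of the Rydberg-dressed type opens them and drives $K/K_0$ to zero. This holds even at densities where the ideal gas is classical and $K_0\approx\frac32Nk_BT$.

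The proof of Result B uses compactness and gives no estimate of the strength and range that an experiment would need. For fermions we have shown that the infimum of $K/K_0$ is positive, but its value remains open.
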